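\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\epsilon=\varepsilon
\let\phi=\varphi
\let\p\partial
\let\ulle=\curlyeqprec
\def\R{\mathbb R}
\def\Leg{\mathrm{Leg}}
\def\const{\mathrm{const}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of universal orderability]
{An elementary proof of universal orderability in spherical cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chernov and Nemirovski that
the Legendrian isotopy class of a fibre, or of a spherical conormal bundle,
in $ST^*M$ is universally orderable. It is a finite-dimensional minimax
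argument based on the theorems of Brouwer and Sard.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orderability of Legendrian isotopy classes}
An isotopy $\{L_t\}$ of closed Legendrian submanifolds in a co-oriented
contact manifold $(X,\ker\alpha)$ is {\it non-negative\/} if
$\alpha(\p_t\iota_t)\ge 0$ for a parametrisation $\iota_t:L_0\to L_t$.
The choice of parametrisation is immaterial.
Denote the Legendrian isotopy class of $L$, with its $C^\infty$-topology, by $\Leg(L)$.
For two points of the universal cover $\widetilde{\Leg}(L)$, the notation
$\ell_1\ulle\ell_2$ means that some path from $\ell_1$ to $\ell_2$ projects
to a non-negative isotopy. The class is {\it universally orderable\/} when this
reflexive and transitive relation is a partial order.

Relations of this kind go back to Eliashberg and Polterovich~\cite{ElPo}
and Bhupal~\cite{Bh}. Their study for the fibres of a spherical cotangent
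bundle $ST^*M$, $\dim M\ge 2$, began with Colin, Ferrand, and Pushkar'~\cite{CFP}.
A fibre may well lie on a non-constant non-negative loop, as the geodesic flow
of the round sphere shows. Chernov and Nemirovski proved that such a loop is
never contractible.

\begin{thm}[{\cite[Theorem~1.1]{ChNe2}}]
\label{Fibre}
For every manifold $M$ and every point $v\in M$, the class $\Leg(ST^*_vM)$
is universally orderable.
\end{thm}

They obtained the same conclusion for the spherical conormal bundle $SN^*V$
of a connected closed submanifold of codimension at least two~\cite[Theorem~4.10]{ChNe2}.
Both statements are contained in Theorem~\ref{Conormal} below, in which $V$
may also be disconnected or have codimension one.

The proof in~\cite{ChNe2} starts from the existence theorem for generating
hypersurfaces due to Eliashberg and Gromov~\cite{ElGr}, as corrected by
Pushkar'~\cite{Pu}. A non-displacement theorem is derived from it by means of homotopy
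lifting and Poincar\'e duality. Legendrian suspension then excludes contractible
positive loops, and a separate construction turns non-negative loops into positive ones.
Contractible positive loops can also be excluded by the non-vanishing of
wrapped Floer cohomology, as shown by Chantraine, Colin, and
Dimitroglou Rizell~\cite[Theorem~1.15]{CCDR}. A third approach to such results is
the microlocal sheaf quantisation of Guillermou, Kashiwara, and
Schapira~\cite{GKS}, cf.~\cite[Remark~1.6]{CCDR}.
The argument given here uses none of these tools. It takes nothing from algebraic
topology beyond Brouwer's theorem, and positive loops do not appear in it.

\subsection{Minimax and orderability}
\label{Idea}
Given a function $h:M\to\R$ and a Legendrian isotopy $\{L_t\}$ of $SN^*V$,
one would like to select by minimax a level of $h$ that is tangent to the
wave front of $L_t$ and does not decrease when the isotopy is non-negative.
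For fibres, this was done by Chernov and Nemirovski in an earlier paper~\cite{ChNe1}
under the assumption that $h$ has no critical points, which forces $M$ to be open.
The assumption is there because the Hamiltonian of the isotopy is singular along
the zero section of $T^*M$.

We allow critical points and cut the Hamiltonian off near the zero section.
If $h$ is steep enough around its zero level, the cut-off is invisible as long as
the selected value stays near zero. For a contractible non-negative loop, that value
does not move at all. So every front in the loop is tangent to $\{h=0\}$ whenever
$\min_Vh=0$ is a regular value of~$h$. By Sard's theorem, this is possible only
if $L_t\supset SN^*V$, and then the loop is constant.

\subsection*{Acknowledgments}
The closest precursor of this proof is the one in~\cite{ChNe1} just described.
The material of~\S\ref{SecSelector} is classical and is proved in full
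so that the whole argument can be seen. It combines the saddle point theorem
of Rabinowitz~\cite{Ra}, Chaperon's broken trajectories~\cite{Cha}, and the embedding trick
of Chekanov and Brunella~\cite{Che}, \cite{Br}. The resulting selector is a version
of those of Chaperon and Sikorav (see~\cite{Ro}), Viterbo~\cite{Vi}, and Oh~\cite{Oh},
and proving its constancy by Sard's theorem is a standard device of that theory.
What is added here is the treatment of the zero section in~\S\ref{SecLoops}
and the use of the test functions from~\S\ref{SecTest}.

\section{A selector for Hamiltonian chords}
\label{SecSelector}

\begin{center}
{\it Manifolds, maps, and families are smooth unless stated otherwise.\\
A closed {\rm (}sub\/{\rm )}manifold is compact, non-empty, and has no boundary}.
\end{center}

\subsection{Minimax critical values (after Rabinowitz~\cite{Ra})}
Let $V$ be a closed manifold and $Q$ a non-degenerate quadratic form on a
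Euclidean space~$E$. Write $E=E_+\oplus E_-$ with $Q$ positive definite on $E_+$
and negative definite on~$E_-$. By a {\it cycle\/} we mean a continuous map
$\sigma:E_-\to V\times E$ whose $E$-component is the inclusion $E_-\subset E$
outside a compact set. Give $V\times E$ a product metric.
If $S:V\times E\to\R$ is a function such that $S-Q$ and its gradient are bounded, put
\begin{equation}
\label{DefMinimax}
c(S):=\inf_{\text{cycles }\sigma}\ \max_{E_-}\, S\circ\sigma.
\end{equation}
The maximum exists because $S\circ\sigma\to-\infty$ at infinity.

\begin{lem}
\label{Minimax}
The number $c(S)$ is finite and is a critical value of~$S$.
\end{lem}

\begin{proof}
The $E_-$-component of a cycle has a zero by Brouwer's theorem.
Thus every cycle meets $V\times E_+$, and $c:=c(S)\ge\inf(S-Q)>-\infty$.

Suppose that $c$ is not a critical value. Since $|\nabla S|\to\infty$ at infinity,
there is an $\epsilon>0$ such that $|\nabla S|^2\ge 2\epsilon$ on $\{|S-c|\le\epsilon\}$.
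The field $-\nabla S$ has linear growth, so its flow $\Phi_u$ is complete, and
$\Phi_1$ maps $\{S\le c+\epsilon\}$ into $\{S\le c-\epsilon\}$.
Take a cycle with $S\circ\sigma\le c+\epsilon$ and a compactly supported function
$u:E_-\to[0,1]$ equal to $1$ on the compact set $\{S\circ\sigma\ge c-\epsilon\}$.
Then $e\mapsto\Phi_{u(e)}(\sigma(e))$ is a cycle on which $S\le c-\epsilon$,
contrary to~\eqref{DefMinimax}.
\end{proof}

It is immediate from~\eqref{DefMinimax} that
\begin{equation}
\label{Compare}
c(S)-c(S')\le\sup(S-S').
\end{equation}
In other words, $c$ is monotone and $1$-Lipschitz in the uniform norm.

\subsection{Broken trajectories (after Chaperon~\cite{Cha})}
Let $M$ be a closed manifold, $V\subset M$ a closed submanifold with conormal
bundle $N^*V$, and $h:M\to\R$ a function. Consider a family of Hamiltonians
$$
H_{s,t}:T^*M\longrightarrow\R,\qquad (s,t)\in[0,1]^2,
$$
that are positively homogeneous of degree one in $p$ outside a fixed compact set.
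Here $t$ is the time and $s$ is a parameter. Trajectories $\gamma=(q,p)$ are
the solutions of $\dot q=\p_pH$, $\dot p=-\p_qH$. They exist for all $t\in[0,1]$
because $\dot p$ grows at most linearly in~$p$. The {\it action\/} of a trajectory is
$$
A(\gamma):=\int_\gamma (H\,dt-p\,dq).
$$

\begin{df}
An {\it $(s,\tau)$-chord\/} is a trajectory $\gamma:[0,\tau]\to T^*M$ of $H_{s,t}$
that starts on $N^*V$ and ends on the graph of~$dh$.
Its {\it value\/} is $h(q(\tau))+A(\gamma)$.
\end{df}

\begin{prop}
\label{Selector}
There is a continuous function $c:[0,1]^2\to\R$ with the following properties\/{\rm :}
\begin{itemize}
\item[1)] $c(s,\tau)$ is the value of an $(s,\tau)$-chord\/{\rm ;}
\item[2)] $c(s,0)=\min_V h${\rm ;}
\item[3)] if $s$ is such that $H_{s,t}\ge 0$ for all $t$, then $c(s,\tau)$
is non-decreasing in~$\tau$.
\end{itemize}
\end{prop}

\begin{proof}
{\it Step 1. Passage to $\R^n$.}
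Embed $M$ in some $\R^n$. Let $r:U\to M$ be the retraction of a tubular neighbourhood
and $\chi\ge 0$ a function with compact support in $U$ that equals $1$ on~$M$. Set
$$
\widetilde h(q):=\chi(q)\,h(r(q)),\qquad
\widetilde H_{s,t}(q,p):=\chi(q)\,H_{s,t}\bigl(r(q),p|_{T_{r(q)}M}\bigr).
$$
For $q\in M$, the vector $\p_p\widetilde H$ is tangent to $M$, so the flow of
$\widetilde H$ preserves $W:=M\times\R^n\subset T^*\R^n$.
Restriction of covectors is a submersion $W\to T^*M$ that pulls $p\,dq$ back
to $p\,dq|_W$ and $H$ back to $\widetilde H|_W$. It therefore takes trajectories
to trajectories with the same action. A chord for $(\widetilde H,\widetilde h)$
starts over $V$, so it lies in $W$ and is taken to a chord for $(H,h)$ with the same value.

Since $d\widetilde h$ is bounded and $|\p_q\widetilde H|\le\const\cdot(1+|p|)$,
the momentum $p$ is uniformly bounded along all trajectories ending on the graph
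of~$d\widetilde h$. Hence the chords and their values do not change if $\widetilde H$
is multiplied by a non-negative cut-off function of $p$ equal to $1$ on a large ball.
It is thus enough to prove the proposition with $\R^n$ in place of $M$ and with
$h$ and $H$ compactly supported.

\smallskip
\noindent
{\it Step 2. Short trajectories.}
Choose $N$ so large that, for all $s$ and $0\le b-a\le 1/N$, the map
$(q(a),p(a))\mapsto(q(a),p(b))$ defined by the flow is a diffeomorphism of~$\R^{2n}$.
This is possible because these maps tend to the identity uniformly in the $C^1$-norm
as $b-a\to 0$. Given $x,y\in\R^n$, let $\gamma=(q,p)$ be the unique trajectory
on $[a,b]$ with $q(a)=x$ and $p(b)=y$, and put
$$
F_s^{a,b}(x,y):=A(\gamma)+y\cdot(q(b)-x).
$$
This function is smooth in all its arguments. It vanishes if $a=b$ or if $(x,y)$
lies outside a fixed compact set. For fixed $s$ and $a$, the first variation formula
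for the action~\cite[\S 46]{Ar} reads
$dA=p(a)\,dx-y\,d(q(b))+H_{s,b}(\gamma(b))\,db$. Consequently,
\begin{equation}
\label{dF}
dF_s^{a,b}=(p(a)-y)\,dx+(q(b)-x)\,dy+H_{s,b}(\gamma(b))\,db.
\end{equation}

\smallskip
\noindent
{\it Step 3. Chords as critical points.}
Put $t_i:=\min(\tau,i/N)$ and define a function of $x_0\in V$ and
$x_1,y_1,\dots,x_N,y_N\in\R^n$ by
$$
S_{s,\tau}:=h(x_N)+\sum_{i=1}^N
\Bigl(F_s^{t_{i-1},t_i}(x_{i-1},y_i)-y_i\cdot(x_i-x_{i-1})\Bigr).
$$
Let $\gamma_i=(q_i,p_i)$ be the trajectory on $[t_{i-1},t_i]$ with
$q_i(t_{i-1})=x_{i-1}$ and $p_i(t_i)=y_i$. By~\eqref{dF},
$$
dS_{s,\tau}=dh(x_N)+\sum_{i=1}^N
\Bigl(p_i(t_{i-1})\,dx_{i-1}-y_i\,dx_i+(q_i(t_i)-x_i)\,dy_i\Bigr).
$$
At a critical point, we therefore have $q_i(t_i)=x_i$ for all $i$ and
$p_{i+1}(t_i)=y_i$ for $i<N$, so that the $\gamma_i$ join up into one trajectory.
Moreover, $p_1(0)$ vanishes on $T_{x_0}V$ and $y_N=dh(x_N)$, so this trajectory is
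an $(s,\tau)$-chord. The critical value equals $h(x_N)+\sum A(\gamma_i)$,
which is the value of the chord.

\smallskip
\noindent
{\it Step 4. Minimax.}
In the coordinates $x_0$, $w_i:=x_i-x_{i-1}$, and $y_i$ on $V\times\R^{2nN}$,
the function $S_{s,\tau}$ differs from the non-degenerate form $Q=-\sum y_i\cdot w_i$
by a bounded function with bounded gradient. Set $c(s,\tau):=c(S_{s,\tau})$.
This function is continuous by~\eqref{Compare} and has property~(1) by Lemma~\ref{Minimax}.

As $\tau$ runs through $[(i-1)/N,i/N]$, the only term of $S_{s,\tau}$ that changes
is $F_s^{(i-1)/N,\tau}$. If $H_{s,t}\ge 0$, this term is non-decreasing in $\tau$
by~\eqref{dF}. So~(3) follows from~\eqref{Compare}.

Finally, the value of an $(s,0)$-chord is the value of $h$ at a point of~$V$.
Hence $c(s,0)\ge\min_Vh$, with equality if $V$ is a point.
Replacing $V$ by one of its points $v$ restricts $S_{s,0}$ to $\{v\}\times\R^{2nN}$
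and leaves fewer cycles in~\eqref{DefMinimax}.
Thus $c(s,0)\le h(v)$ for every $v\in V$, which proves~(2).
\end{proof}

\section{Non-negative Legendrian loops and partial orders}

\subsection{Legendrian isotopies and homogeneous Hamiltonians}
Fix a Riemannian metric on $M$ and identify $ST^*M$ with $\{|p|=1\}$, with contact
form $\alpha=p\,dq$. We write $\pi:ST^*M\to M$ for the projection and $[\xi]\in ST^*M$
for the direction of a non-zero covector~$\xi$. The contact hyperplane at $[\xi]$
is the kernel of $\xi\circ d\pi$.

Let $K_t$ be a Hamiltonian on $\{p\ne 0\}$ that is positively homogeneous of degree one.
Its flow commutes with dilations and descends to a contact isotopy of $ST^*M$.
By Euler's identity $p\,\p_pK_t=K_t$, the velocity field $Y_t$ of this isotopy
satisfies $\alpha(Y_t)=K_t$ on $\{|p|=1\}$.
The next lemma is the usual isotopy extension argument with attention paid to signs,
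cf.~\cite[Theorem~2.6.2]{Ge} and~\cite[Proposition~4.1]{ChNe2}.

\begin{lem}
\label{Extension}
Let $M$ be closed and let $L_{s,t}$, $(s,t)\in[0,1]^2$, be a family of closed
Legendrian submanifolds of $ST^*M$. There is a family of homogeneous Hamiltonians
$K_{s,t}$ on $\{p\ne 0\}$ whose contact isotopies $\phi_{s,t}$ take $L_{s,0}$ to~$L_{s,t}$.
If the isotopy $\{L_{1,t}\}$ is non-negative, one can have $K_{1,t}\ge 0$.
\end{lem}

\begin{proof}
Choose a parametrisation $\iota_{s,t}:\Lambda\to L_{s,t}$ and regard
$\alpha(\p_t\iota_{s,t})$ as a function on $L_{s,t}$. Extend it to $ST^*M$ by composing
with the nearest point projection to $L_{s,t}$ and multiplying by a fixed non-negative
cut-off function of the distance to~$L_{s,t}$. Extend further by homogeneity to
obtain~$K_{s,t}$. The assertion about the sign is clear.

Fix $s$ and put $j_t:=\phi_{s,t}^{-1}\circ\iota_{s,t}$. By the choice of $K$,
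the velocity $\p_tj_t$ lies in $\ker\alpha$, so $j^*\alpha=0$ on $[0,1]\times\Lambda$.
Then $j^*d\alpha=0$ as well, and the image of $dj$ is isotropic.
Since $j_t(\Lambda)$ is Legendrian, $\p_tj_t$ must be tangent to it.
Hence $j_t(\Lambda)=L_{s,0}$ for all~$t$.
\end{proof}

\subsection{Test functions}
\label{SecTest}
From now on, $V\subset M$ is a closed submanifold of positive codimension and
$SN^*V=\{[\xi]\mid 0\ne\xi\in N^*V\}$.

\begin{lem}
\label{Test}
If a Legendrian submanifold $L\subset ST^*M$ does not contain $SN^*V$, then there is
a function $h:M\to\R$ such that $\min_Vh=0$ and
\begin{equation}
\label{Avoid}
h(q)=0\quad\Longrightarrow\quad dh(q)\ne 0\ \mbox{ and }\ [dh(q)]\notin L.
\end{equation}
\end{lem}

\begin{proof}
Pick $[\xi]\in SN^*V-L$ and let $v=\pi([\xi])$. Take a function $f$ with $f|_V=0$ and
$df(v)=\xi$, and a function $g\ge 0$ that vanishes exactly at~$v$. Put $u:=f/g$ on $M-\{v\}$.
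By Sard's theorem, there is an $a>0$ such that $-a$ is a regular value both of $u$
and of the restriction of $u\circ\pi$ to $L-\pi^{-1}(v)$.

Set $h:=f+ag$. Then $\min_Vh=0$ and $dh(v)=\xi$, so~\eqref{Avoid} holds at~$v$.
At any other zero $q$ of $h$, we have $u(q)=-a$ and $dh(q)=g(q)\,du(q)\ne 0$.
If $[dh(q)]=[du(q)]$ belonged to $L$, then $du(q)\circ d\pi$ would vanish on the tangent
space of $L$ at that point, because $L$ is Legendrian. This is excluded by the choice of~$a$.
\end{proof}

\subsection{Contractible non-negative loops}
\label{SecLoops}
The space $\Leg(L)$ is locally modelled on convex open subsets of $C^\infty(L)$.
As usual, homotopies between smooth loops in it will therefore be taken smooth.

\begin{prop}
\label{Loops}
For any manifold $M$, every contractible non-negative loop $\{L_t\}_{t\in[0,1]}$
in $\Leg(SN^*V)$ is constant.
\end{prop}

\begin{proof}
An isotopy of closed Legendrian submanifolds extends to an ambient
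contact isotopy~\cite[Theorem~2.6.2]{Ge}. After applying a contactomorphism,
we may thus assume that $L_0=L_1=SN^*V$. Choose a null-homotopy $L_{s,t}$ such that
$L_{1,t}=L_t$ and $L_{s,t}=SN^*V$ on the union
$$
Z:=\{t=0\}\cup\{s=0\}\cup\{t=1\}
$$
of the other three sides of the square. The whole family lies over the interior
of a compact domain in $M$ with smooth boundary. Passing to the double of this domain,
we may assume that $M$ is closed.

It suffices to show that $L_\tau\supset SN^*V$ for every~$\tau$. Indeed, these closed
manifolds have the same dimension and the same number of components, so they
must then coincide. Suppose that the inclusion fails for some $\tau$, and let $h$ be
the function given by Lemma~\ref{Test} for $L=L_\tau$.

Take $K_{s,t}$ from Lemma~\ref{Extension} and define Hamiltonians on all of $T^*M$ by
$$
H_{s,t}:=\beta(|p|)\,K_{s,t},
$$
where $\beta\ge 0$ vanishes near $0$ and equals $1$ on $[1,\infty)$.
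The integrand $H-p\,\p_pH$ of the action vanishes on $\{|p|\ge 1\}$ by Euler's identity.
So there is a constant $B$ such that
\begin{equation}
\label{ActionBound}
|A(\gamma)|\le B\quad\mbox{for every trajectory }\gamma.
\end{equation}
By compactness, there is also an $R$ such that the trajectories meeting
$\{|p|\le 1\}$ are contained in $\{|p|<R\}$. Neither constant depends on $s$ or on~$h$.

Since $0$ is a regular value of $h$, we have $|dh|\ge\delta$ on $\{|h|\le\delta\}$ for some
$\delta>0$. Multiplying $h$ by a large positive number preserves the conclusions of
Lemma~\ref{Test} and ensures that
\begin{equation}
\label{Steep}
|dh|\ge R\quad\mbox{on }\{|h|\le B+1\}.
\end{equation}
Let $c$ be the function associated to $H$, $V$, and this $h$ by Proposition~\ref{Selector}.
We claim that
\begin{equation}
\label{Window}
|c(s,t)|<1\ \Longrightarrow\
c(s,t)=h(q)\mbox{ for some $q$ with }[dh(q)]\in L_{s,t}.
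\end{equation}
To see this, take an $(s,t)$-chord with value $c(s,t)$ and let $dh(q)$ be its endpoint.
Then $|h(q)|\le B+1$ by~\eqref{ActionBound}, and so $|dh(q)|\ge R$ by~\eqref{Steep}.
The entire chord therefore lies in $\{|p|>1\}$. Hence it has zero action and is a
trajectory of~$K$. The first fact gives $c(s,t)=h(q)$, and the second gives
$[dh(q)]\in\phi_{s,t}(SN^*V)=L_{s,t}$.

For $(s,t)\in Z$, the condition $[dh(q)]\in L_{s,t}=SN^*V$ implies that $q$ is a critical
point of~$h|_V$. By~\eqref{Window} and Sard's theorem, $c(Z)\cap(-1,1)$ has measure zero.
But $c(Z)$ is connected and contains $c(0,0)=\min_Vh=0$. Thus $c(Z)=\{0\}$ and, in particular,
$$
c(1,0)=c(1,1)=0.
$$
Since $H_{1,t}\ge 0$, the function $c(1,\cdot)$ is non-decreasing, whence $c(1,\tau)=0$.
Now~\eqref{Window} yields a point $q$ with $h(q)=0$ and $[dh(q)]\in L_\tau$,
in contradiction with~\eqref{Avoid}.
\end{proof}

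\begin{rem}
Contractibility was needed only to show that $c(1,1)=0$. For the loop defined by the
geodesic flow of the round sphere, the selected value rises out of the interval $(-1,1)$
and does not come back.
\end{rem}

\subsection{Partial orders on universal coverings}
We can now prove the general form of Theorem~\ref{Fibre}, which is the case $V=\{v\}$.

\begin{thm}
\label{Conormal}
Let $V$ be a closed submanifold of positive codimension in an arbitrary manifold~$M$.
Then $\Leg(SN^*V)$ is universally orderable.
\end{thm}

\begin{proof}
Let $\ell_1\ulle\ell_2$ and $\ell_2\ulle\ell_1$. Reparametrise the two paths
so that they are stationary near their ends, and concatenate them. The resulting loop
in $\widetilde{\Leg}(SN^*V)$ projects to a contractible non-negative loop, which is
constant by Proposition~\ref{Loops}. A lift of a constant loop is constant, so $\ell_1=\ell_2$.
\end{proof}

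\begin{rem}[Contactomorphisms]
Let $M$ be closed and let $\{\psi_t\}$ be a contractible loop in $\mathrm{Cont}_0(ST^*M)$
with $\alpha(\p_t\psi_t)\ge 0$. By Proposition~\ref{Loops}, the Legendrian submanifold
$\psi_t(ST^*_vM)$ is independent of $t$ for every $v\in M$. Hence the contact Hamiltonian
$\alpha(\p_t\psi_t)$ vanishes identically and the loop is constant. This recovers the partial
order on $\widetilde{\mathrm{Cont}}_0(ST^*M)$ established in~\cite[Theorem~1.18]{ElKiPo}
and~\cite{ChNe1}, cf.~\cite[Remark~3.12]{ChNe2}.
\end{rem}

\end{document}
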